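\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title{A Short Proof of the Clique Density Theorem\\ and Its Asymptotic Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim, Liu, Pikhurko and Sharifzadeh described all graphs that have almost the minimum number of $r$-cliques for their order and size. Their proof rests on Reiher's clique density theorem and on the triangle case, due to Pikhurko and Razborov. We give a short proof, for all $r\ge3$ at once, that assumes neither result. After a rescaling of the vertex weights, the clique density theorem follows by Zykov symmetrisation. A second variation then shows that extremal graphons split as joins, and this determines their structure.
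\end{abstract}

\section{Introduction}

Write $K_r$ for the complete graph of order $r$. By Tur\'an's theorem~\cite{Turan}, a large graph whose edge density is a constant greater than $1-\frac1{r-1}$ contains $K_r$. The \emph{Erd\H os--Rademacher problem}~\cite{Erdos} asks how many copies it must contain. In its asymptotic form, one seeks the limit $g_r(\alpha)$, as $n\to\infty$, of the least proportion of $r$-sets that span a clique in a graph with $n$ vertices and $(\alpha+o(1))\binom n2$ edges.

For each $\alpha\in[0,1)$ there are a unique integer $k=k(\alpha)\ge1$ and a unique real $c=c(\alpha)\in(\frac1{k+1},\frac1k]$ such that complete multipartite graphs with $k$ parts of relative size $c$ and one of relative size $1-kc$ have limiting edge density $\alpha$. Their limiting $K_r$-density is
\begin{equation}\label{eq:h}
h_r(\alpha):=r!\left(\binom kr c^r+\binom k{r-1}c^{r-1}(1-kc)\right).
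\end{equation}
Put $h_r(1):=1$. Lov\'asz and Simonovits conjectured that $g_r=h_r$; see~\cite{LS}. Bollob\'as~\cite{Bollobas} proved the lower bound that interpolates $h_r$ linearly between the points $1-\frac1k$, and Fisher~\cite{Fisher} settled the case $r=3$, $\alpha\le\frac23$. The conjecture was proved by Razborov~\cite{Raz08} for $r=3$, by Nikiforov~\cite{Nikiforov} for $r=4$, and by Reiher~\cite{Reiher} in general. It is now called the \emph{clique density theorem}.

\subsection{Main result}

The graphs above are not the only asymptotic minimisers. For $\alpha\in[0,1)$ and $q:=\lfloor cn\rfloor$, let $\cH_{\alpha,n}$ be the family of $n$-vertex graphs with a vertex partition $V_1,\dots,V_{k-1},U$ such that any two vertices in different parts are adjacent, each $V_i$ is an independent set of size $q$, and $U$ induces a triangle-free graph with $q(n-kq)$ edges. Let $\cH_{r,n}$ consist of the members of all these families, the graph $K_n$, and all $K_r$-free graphs of order $n$.

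We give a new proof of the following theorem, which is due to Pikhurko and Razborov~\cite{PR} for $r=3$ and to Kim, Liu, Pikhurko and Sharifzadeh~\cite{KLPS} for $r\ge4$.

\begin{theorem}\label{th:graph}
Let $r\ge3$ and $\e>0$. Then some $\delta>0$ and $n_0$ have the following property. If a graph has $n\ge n_0$ vertices, $\alpha\binom n2$ edges and at most $(g_r(\alpha)+\delta)\binom nr$ copies of $K_r$, then at most $\e n^2$ edge additions and deletions turn it into a member of $\cH_{r,n}$.
\end{theorem}

The proof in~\cite{KLPS} is a reduction to the triangle case. It uses Reiher's theorem, both in the graph and in its vertex neighbourhoods, and a stability theorem from~\cite{LS}. The triangle case~\cite{PR} in turn requires an analysis of Razborov's flag algebra proof. Recently Ma, Wang and Zhu~\cite{MWZ} and Li, Liu and Zhang~\cite{LLZ} determined the minimum $K_r$-density at a given $K_s$-density. This yields another reduction to triangles, and~\cite{MWZ} also gives a new derivation of Reiher's theorem from the case $r=3$. Both papers take the description of the extremal graphs from~\cite{PR,KLPS}.

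Our proof assumes none of these results. It has two main steps.

First, give the vertices weights with sum $m=1/c$, so that the conjectured optimum has parts of weights $1,\dots,1,m-k$. For $m\in[k,k+1]$, all its clique counts are \emph{affine} functions of $m$. Now vary the weights of two non-adjacent vertices in any graph, allowing $m$ to change. The constraint on the edges and the inequality to be proved are both affine in these two weights. We can therefore move along a line until a vertex disappears or $m$ becomes an integer. This reduces the clique density theorem to two classical easy cases.

Second, we perturb an extremal graph. The first variation gives each edge a non-negative slack, and the second shows that the matrix of slacks has at most one positive eigenvalue. This forces the graph to be a join of two smaller graphs. When we split it as far as possible, every piece is triangle-free and the sizes of the pieces are determined.

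Several ingredients are borrowed. Symmetrisation is due to Zykov~\cite{Zykov} and, with weights, to Motzkin and Straus~\cite{MS}; Bollob\'as~\cite{Bollobas} applied it to linear combinations of clique counts. Weighted graphs are the setting of~\cite{Nikiforov,Reiher}, and the parametrisation of $h_r$ by the ratios $1:\dots:1:(m-k)$ appears in~\cite{LLZ}. The first variations come from Razborov~\cite{Raz07,Raz08} and are also used in~\cite{PR,KLPS}. The passage from one positive eigenvalue to a join is modelled on Smith's theorem that a connected graph with one positive eigenvalue is complete multipartite~\cite{Smith}; compare also~\cite{BH}. As far as we know, the symmetrisation with variable $m$ and the use of the second variation to split extremal graphons are new.

\medskip
\noindent\textbf{Organisation.}
Section~\ref{sec:graphons} states the graphon form of Theorem~\ref{th:graph}. Section~\ref{sec:prelim} lists the standard tools, proves the two classical cases, and deduces Theorem~\ref{th:graph} from its graphon form. The two steps above are carried out in Section~\ref{sec:proof}.

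\subsection{Extremal graphons}\label{sec:graphons}

A \emph{graphon} will be a symmetric Borel function $W:\Omega^2\to[0,1]$, where $\Omega\subseteq\R$ is a bounded Borel set carrying a non-zero finite Borel measure $\mu$. We allow atoms and any total mass. Integrals and the words ``almost everywhere'' (a.e.) refer to $\mu$ and its powers. Put $e_0(W):=1$ and, for $j\ge1$,
\[
e_j(W):=\frac1{j!}\int_{\Omega^j}\prod_{a<b}W(x_a,x_b)\dd\mu^j,
\qquad
t(K_j,W):=\frac{j!\,e_j(W)}{e_1(W)^j}.
\]
We call $e_1(W)=\mu(\Omega)$ the \emph{mass} and $t(K_2,W)$ the \emph{edge density}. Scaling $\mu$ does not change the densities $t(K_j,W)$. We write $W[A]$ for the restriction of $W$ and $\mu$ to a set $A$, without rescaling.

\begin{definition}\label{def:H}
For $r\ge3$, a graphon $W$ belongs to $\cH_r$ if $W=1$ a.e., or $e_r(W)=0$, or the following holds once the mass is scaled to $1$. There are an integer $k\ge r-1$, a real $c\in(\frac1{k+1},\frac1k]$ and a Borel partition $\Omega=\Omega_1\cup\dots\cup\Omega_k$ such that
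\begin{enumerate}
\item $W=1$ a.e.\ on $\Omega_i\times\Omega_j$ whenever $i\ne j$;
\item $\mu(\Omega_i)=c$ and $W=0$ a.e.\ on $\Omega_i^2$ for each $i<k$;
\item $e_2(W[\Omega_k])=c(1-kc)$ and $e_3(W[\Omega_k])=0$.
\end{enumerate}
\end{definition}

We prove both of the following theorems.

\begin{theorem}[Clique density theorem]\label{th:density}
Every graphon $W$ satisfies $t(K_r,W)\ge h_r(t(K_2,W))$ for all $r\ge3$.
\end{theorem}

In particular, $g_r=h_r$. Call $W$ \emph{$K_r$-extremal} if it attains equality in Theorem~\ref{th:density}.

\begin{theorem}\label{th:main}
For every $r\ge3$, the $K_r$-extremal graphons are exactly the members of $\cH_r$.
\end{theorem}

In~\cite{KLPS} this is stated for weak isomorphism classes. That version follows at once, since weakly isomorphic graphons have the same clique densities.

\section{Preliminaries}\label{sec:prelim}

\subsection{Standard tools}

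We use four general facts without proof. The last two are needed only to pass from Theorem~\ref{th:main} to Theorem~\ref{th:graph}.

\begin{itemize}
\item[(T1)] \emph{Martingale convergence.} For $x\in\Omega$, let $I_n(x)$ be the set of the form $\Omega\cap[i2^{-n},(i+1)2^{-n})$, $i\in\mathbb Z$, that contains $x$. If $\phi:\Omega^s\to\R$ is bounded and Borel, then for a.e.\ $(x_1,\dots,x_s)$ the average of $\phi$ over $I_n(x_1)\times\dots\times I_n(x_s)$ is defined for all $n$ and tends to $\phi(x_1,\dots,x_s)$.

\item[(T2)] \emph{Sampling}~\cite{LSz}. For every graphon there is a sequence of finite graphs whose clique densities converge to those of the graphon.

\item[(T3)] \emph{Compactness and counting}~\cite{LSz,BCLSV}; see~\cite[Chapters 10 and 11]{Lovasz}. Represent a labelled $n$-vertex graph $G$ by its adjacency function $W_G$ on $[0,1]$ with Lebesgue measure, each vertex being an interval of length $1/n$. Every sequence of graphs of growing order has a subsequence that can be labelled so that, for some graphon $W$,
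\[
\sup_{A,B}\left|\int_{A\times B}(W_G-W)\right|\to0.
\]
For each $j$, this implies $e_j(W_G[A])-e_j(W[A])\to0$ uniformly in $A$.

\item[(T4)] \emph{Removal}~\cite{EFR}. For fixed $r$, an $n$-vertex graph with $o(n^r)$ copies of $K_r$ can be made $K_r$-free by deleting $o(n^2)$ edges.
\end{itemize}

\subsection{Neighbourhoods and joins}

Let $N(x)$ and $N(x,y)$ denote $W$ with the measures $W(x,z)\dd\mu(z)$ and $W(x,z)W(y,z)\dd\mu(z)$, respectively. These measures may be zero, but the formula for $e_j$ still makes sense. The \emph{degree} of $x$ is $d(x):=e_1(N(x))$.

A finite graph with non-negative vertex weights, not all zero, is a graphon with an atomic measure. Here $e_j$ is the sum, over all $j$-cliques, of the product of the weights. We identify a vector $w$ with the complete graph weighted by $w$, so that $e_j(w)$ is the $j$-th elementary symmetric polynomial.

Suppose that $A_1,\dots,A_s$ partition $\Omega$ into sets of positive measure and that $W=1$ a.e.\ between different sets. Then $W$ is the \emph{join} of the graphons $W_i:=W[A_i]$, and
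\begin{equation}\label{eq:join}
e_j(W)=\sum_{j_1+\dots+j_s=j}\ \prod_{i=1}^s e_{j_i}(W_i).
\end{equation}
Call $W$ \emph{decomposable} if it is such a join with $s\ge2$. Call $W$ \emph{multipartite} if
\begin{equation}\label{eq:multi}
W(x,y)\,(1-W(x,z))\,(1-W(y,z))=0\quad\text{for a.e. }(x,y,z).
\end{equation}

\begin{lemma}\label{lm:multi}
A multipartite graphon with edge density in $(0,1)$ is decomposable.
\end{lemma}

\begin{proof}
Choose $z$ with $d(z)<e_1(W)$ such that, for a.e.\ $(x,y)$, identity~\eqref{eq:multi} holds for every ordering of $x,y,z$. The set $A:=\{x:W(x,z)<1\}$ has positive measure. So does its complement, since $W=0$ a.e.\ on $A^2$. For $x\in A$ and $y\notin A$, the identity $W(y,z)(1-W(x,y))(1-W(x,z))=0$ says that $W(x,y)=1$.
\end{proof}

\subsection{Rescaling $h_r$}

For integers $j,k\ge1$ and real $m\in[k,k+1]$, put
\[
b_j(m):=e_j(\underbrace{1,\dots,1}_{k},m-k)=\binom kj+(m-k)\binom k{j-1}.
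\]
The function $b_j$ is continuous on $[1,\infty)$ and affine between consecutive integers, and $j!\,b_j(m)/m^j\to1$ as $m\to\infty$. Using $j\binom kj=(k-j+1)\binom k{j-1}$, we find that
\begin{equation}\label{eq:deriv}
\frac{\mathrm d}{\mathrm dm}\,\frac{b_j(m)}{m^j}=(j-1)\binom k{j-1}\frac{k+1-m}{m^{j+1}}
\qquad(k<m<k+1).
\end{equation}
Hence $m\mapsto2b_2(m)/m^2$ is an increasing bijection from $[1,\infty)$ to $[0,1)$. With $c=1/m$, definition~\eqref{eq:h} becomes
\begin{equation}\label{eq:param}
h_r\left(\frac{2b_2(m)}{m^2}\right)=\frac{r!\,b_r(m)}{m^r}.
\end{equation}
Thus $h_r$ is continuous on $[0,1]$ and smooth on each interval $(1-\frac1k,1-\frac1{k+1})$.

Let $W$ have edge density less than $1$. Define $m=m(W)\ge1$ by $t(K_2,W)=2b_2(m)/m^2$. We call $W$ \emph{normalised} if its mass is $m(W)$, or equivalently if
\[
e_1(W)\ge1\quad\text{and}\quad e_2(W)=b_2(e_1(W)).
\]
This can always be arranged by scaling $\mu$. For normalised $W$, Theorem~\ref{th:density} says that $e_r(W)\ge b_r(e_1(W))$.

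The \emph{model} of $W$ is the vector $v$ obtained from $(1,\dots,1,m-\lfloor m\rfloor)$, with $\lfloor m\rfloor$ ones, by discarding the last entry if it is zero and multiplying by $e_1(W)/m$. It has $\lceil m\rceil$ entries, depends only on $e_1(W)$ and $e_2(W)$, and satisfies $e_j(v)=e_j(W)$ for $j\le2$. In these terms, Theorem~\ref{th:density} says that $e_r(W)\ge e_r(v)$.

\subsection{Two classical cases}

The first case is that of complete multipartite graphs; see, for example,~\cite[Theorem~1.3]{Nikiforov}.

\begin{lemma}\label{lm:vector}
Let $r\ge3$, and let $w$ be a vector of positive reals with model $v$. Then $e_r(w)\ge e_r(v)$. If $e_r(w)=e_r(v)>0$, then $w$ is a permutation of $v$.
\end{lemma}

\begin{proof}
We may assume that $e_r(v)>0$, so the edge density exceeds $1-\frac1{r-1}$. Let $w'$ be any minimiser of $e_r$ among the non-negative vectors with the same length as $w$ and the same $e_1$ and $e_2$. It suffices to show that the positive entries of $w'$ form a permutation of $v$. By the Cauchy--Schwarz inequality, there are at least $r$ of them.

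Suppose that three entries satisfy $x>y\ge z>0$. For small $\e>0$, the cubic $(\tau-x)(\tau-y)(\tau-z)+\e$ has signs $-,+,-,+$ at $\tau=0,y,\frac{x+y}2,x$. So it has three positive roots. They have the same $e_1$ and $e_2$ as $(x,y,z)$, and their product is $xyz-\e$. Substituting them for $x,y,z$ preserves $e_1(w')$ and $e_2(w')$ and lowers $e_r(w')$ by $\e\,e_{r-3}(w'')>0$, where $w''$ consists of the other entries. This is a contradiction.

Hence the positive entries of $w'$ are equal, except possibly for one smaller entry. Such a vector is, up to order, its own model.
\end{proof}

The second case is that of the Tur\'an densities. We follow the argument of Moon and Moser~\cite{MM} and Lov\'asz and Simonovits~\cite{LS}, whose graphon form is sketched in~\cite{KLPS}.

\begin{lemma}\label{lm:integer}
Let $r\ge3$, and let $W$ be normalised with integer mass $k$. Then $e_r(W)\ge\binom kr$. If equality holds and $k\ge r-1$, then $W$ is multipartite and $d=k-1$ a.e.
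\end{lemma}

\begin{proof}
We may assume that $k\ge r-1$. Put $p_j:=j!\,e_j(W)$, and let $q_j$ be the integral defining $p_{j+1}$ with one factor $W(x_a,x_b)$ omitted. For $j\ge2$,
\begin{equation}\label{eq:MM}
p_j^2\le p_{j-1}q_j\qquad\text{and}\qquad jq_j\le kp_j+(j-1)p_{j+1}.
\end{equation}
The first inequality is Cauchy--Schwarz, applied to the mass of the common neighbourhood of a $(j-1)$-clique. For the second, note that
\[
\sum_{i=1}^j\prod_{l\ne i}a_l\le1+(j-1)\prod_{l=1}^ja_l\qquad\text{on }[0,1]^j,
\]
because this holds on $\{0,1\}^j$ and both sides are affine in each variable. Now set $a_i:=W(x_i,z)$, multiply by $\prod_{i<l}W(x_i,x_l)$ and integrate.

When $p_j>0$, put $\delta_j:=p_{j+1}/p_j-(k-j)$. Then $\delta_1=0$, and~\eqref{eq:MM} gives $j\delta_{j-1}\le(j-1)\delta_j$. By induction, $p_j>0$ and $\delta_j\ge0$ for all $1\le j\le r-1$. Hence $p_r\ge k(k-1)\cdots(k-r+1)$.

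Equality forces $\delta_{r-1}=0$ and therefore $\delta_2=0$. So both inequalities in~\eqref{eq:MM} are tight for $j=2$. The first then says that $d$ is constant a.e., with value $p_2/p_1=k-1$, and the second gives~\eqref{eq:multi}.
\end{proof}

\subsection{From graphons to graphs}

The following compactness argument is that of~\cite{PR,KLPS}, with a different final adjustment of the number of edges.

\begin{proof}[Proof of Theorem~\ref{th:graph} from Theorems~\ref{th:density} and~\ref{th:main}]
If the theorem fails for some $r$ and $\e$, there is a sequence of counterexamples $G$ with $n\to\infty$ and $\delta\to0$. By (T3), we may assume that it converges to a graphon $W$. Since $g_r=h_r$ is continuous, $W$ is $K_r$-extremal and so lies in $\cH_r$. If $W=1$ a.e., then $o(n^2)$ changes make $G$ complete. If $e_r(W)=0$, then by (T4) $o(n^2)$ changes make $G$ free of $K_r$.

Otherwise, approximate the sets $\Omega_i$ of Definition~\ref{def:H}, up to measure $o(1)$, by unions of the intervals representing vertices. By (T3) and (T4), after $o(n^2)$ changes $G$ is the join of independent sets $V_1,\dots,V_{k-1}$ of size $(c+o(1))n$ and a triangle-free graph $G[U]$ with $(c(1-kc)+o(1))n^2$ edges. If $c=1/k$, then $G$ is already within $o(n^2)$ changes of any member of $\cH_{1-1/k,n}$.

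If $c<1/k$, fix a small $\eta>0$ with $c':=c+\eta<1/k$. Enlarge each $V_i$ to size $\lfloor c'n\rfloor$ by repeatedly moving into it a vertex of minimum degree in the current graph $G[U]$, and resetting the adjacencies of that vertex. Since $G[U]$ is triangle-free, each move costs it at most $|U|/2\le cn$ edges. So it loses at most $((k-1)c\eta+o(1))n^2$ edges in total. On the other hand, $(k+1)c>1$ gives
\[
c(1-kc)-c'(1-kc')=(2kc-1)\eta+k\eta^2>(k-1)c\eta.
\]
Thus $G[U]$ retains at least $\lfloor c'n\rfloor(n-k\lfloor c'n\rfloor)$ edges, and deleting the surplus produces a member of $\cH_{r,n}$. We have made $O(k\eta n^2)$ changes, which is less than $\e n^2$ for small $\eta$. Each case contradicts the choice of $G$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

For a graphon $W$ of mass at least $1$, define
\[
D_j(W):=e_j(W)-b_j(e_1(W)).
\]
Thus $W$ is normalised if and only if $D_2(W)=0$, and Theorem~\ref{th:density} says that $D_2(W)=0$ implies $D_r(W)\ge0$.

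\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{th:density}]
Suppose that the theorem fails. By (T2) and the continuity of $h_r$, it fails for a finite graph $G$. Put $k:=\lfloor m(G)\rfloor$, and let $X$ be the compact set of all non-negative vertex weightings of $G$ with
\[
k\le e_1\le k+1\qquad\text{and}\qquad D_2=0.
\]
The normalised uniform weighting shows that the minimum of $D_r$ on $X$ is negative. By Lemma~\ref{lm:integer}, every minimiser has $k<e_1<k+1$. Choose a minimiser $w$ with the smallest support. By Lemma~\ref{lm:vector}, the support is not a clique, so it contains two distinct non-adjacent vertices $x$ and $y$.

Vary $w_x$ and $w_y$, keeping the other weights fixed. No clique contains both $x$ and $y$, so every $e_j$ is an affine function of $(w_x,w_y)$. As long as $k\le e_1\le k+1$, the same is true of $D_2$ and $D_r$. Hence some line in this plane meets $X$ in a segment with $w$ in its relative interior. On this segment $D_r$ is affine and has an interior minimum, so it is constant. An endpoint of the segment is therefore a minimiser too. But at an endpoint either $e_1\in\{k,k+1\}$ or one of $w_x,w_y$ is zero, a contradiction.
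\end{proof}

\subsection{Extremal graphons are joins}

\begin{lemma}\label{lm:split}
Let $r\ge3$, and let $W$ be a $K_r$-extremal graphon with edge density less than $1$ and $m(W)\ge r-1$. Then $d<e_1(W)$ a.e., and $W$ is decomposable.
\end{lemma}

We prove the lemma in the rest of this subsection. Normalise $W$, so that its mass is $m=m(W)\ge2$ and $D_2(W)=D_r(W)=0$. If $m$ is an integer, Lemmas~\ref{lm:integer} and~\ref{lm:multi} give the result. So let $k<m<k+1$ with an integer $k\ge r-1$, and put
\[
\lambda:=\frac{r-1}k\binom k{r-1}>0.
\]
All our perturbations will be tested against one inequality.

\begin{claim}\label{cl:local}
There is $C>0$ such that every graphon $W'$ with $(e_1(W'),e_2(W'))$ sufficiently close to $(e_1(W),e_2(W))$ satisfies
\[
D_r(W')-\lambda D_2(W')\ge-C\,D_2(W')^2.
\]
\end{claim}

\begin{proof}
Let $F(\xi,\zeta):=\xi^rh_r(2\zeta/\xi^2)/r!$, which is smooth near $(m,b_2(m))$. Theorem~\ref{th:density} gives $e_r(W')\ge F(e_1(W'),e_2(W'))$. For $k<\xi<k+1$, equations~\eqref{eq:deriv} and~\eqref{eq:param} give $h_r'(2b_2(\xi)/\xi^2)=\frac{r!}2\lambda\xi^{2-r}$. Therefore
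\[
F(\xi,b_2(\xi))=b_r(\xi)\qquad\text{and}\qquad\frac{\partial F}{\partial\zeta}(\xi,b_2(\xi))=\lambda.
\]
Now take $\xi=e_1(W')$ and apply Taylor's theorem in $\zeta$ at the point $b_2(\xi)$.
\end{proof}

Define the bounded Borel functions
\[
u(x):=k-d(x),\qquad\sigma(x,y):=\lambda-e_{r-2}(N(x,y)),\qquad S(x,y):=W(x,y)\,\sigma(x,y).
\]
In graph terms, $S$ is the slack of an edge: the amount by which the weighted number of $r$-cliques through it falls short of $\lambda$. We first vary the edges and then the measure.

\begin{claim}\label{cl:edge}
We have $S\ge0$ a.e., and $S=0$ a.e.\ on the set where $W<1$.
\end{claim}

\begin{proof}
Let $J$ be the indicator function of $\{\sigma>0\}$, and let $W':=W+\e(J-W)$ for small $\e>0$. Then $W'$ is a graphon of mass $m$ with $D_2(W')=O(\e)$ and
\[
D_r(W')-\lambda D_2(W')=-\frac\e2\int(J-W)\sigma\dd\mu^2+O(\e^2).
\]
The integrand $(J-W)\sigma$ is non-negative, so by Claim~\ref{cl:local} it vanishes a.e. Thus $W\sigma=\max\{\sigma,0\}$ a.e., which gives both assertions.
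\end{proof}

\begin{claim}\label{cl:vertex}
For a.e.\ $x$,
\begin{equation}\label{eq:first}
e_{r-1}(N(x))=\binom k{r-1}-\lambda u(x).
\end{equation}
Moreover, every bounded Borel function $f:\Omega\to\R$ satisfies
\begin{equation}\label{eq:second}
\frac12\int f(x)f(y)S(x,y)\dd\mu^2\le C\left(\int fu\dd\mu\right)^2.
\end{equation}
\end{claim}

\begin{proof}
Let $W'$ be $W$ with the measure $(1+\e f)\dd\mu$, where $\e$ is small and of either sign. Expand the product measure, and recall that $b_j$ has slope $\binom k{j-1}$ near $m$. For $j\in\{2,r\}$ we obtain
\begin{align*}
D_j(W')={}&\e\int f(x)\left(e_{j-1}(N(x))-\binom k{j-1}\right)\dd\mu\\
&+\frac{\e^2}2\int f(x)f(y)W(x,y)\,e_{j-2}(N(x,y))\dd\mu^2+O(|\e|^3).
\end{align*}
In particular, $D_2(W')=-\e\int fu\dd\mu+O(\e^2)$. Claim~\ref{cl:local} now reads
\begin{multline*}
\e\int f(x)\left(e_{r-1}(N(x))-\binom k{r-1}+\lambda u(x)\right)\dd\mu
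-\frac{\e^2}2\int f(x)f(y)S(x,y)\dd\mu^2\\
\ge-C\e^2\left(\int fu\dd\mu\right)^2+O(|\e|^3).
\end{multline*}
The coefficient of $\e$ must vanish for every $f$, which is~\eqref{eq:first}. Comparing the coefficients of $\e^2$ then gives~\eqref{eq:second}.
\end{proof}

By~\eqref{eq:first} and the definition of $\lambda$, for a.e.\ $x$ we have
\begin{equation}\label{eq:row}
\int S(x,y)\dd\mu(y)=\lambda d(x)-(r-1)e_{r-1}(N(x))=(r-2)\lambda u(x).
\end{equation}
Claim~\ref{cl:edge} now gives $u\ge0$ a.e. So $d\le k<m$ a.e., which is the first assertion of Lemma~\ref{lm:split}. The next two claims prove the second.

\begin{claim}
If $u=0$ on a set of positive measure, then $W$ is decomposable.
\end{claim}

\begin{proof}
Choose $x$ satisfying $u(x)=0$ and~\eqref{eq:first}. Extend $W$ to a graphon $W^+$ by adding a new atom $x'$ of mass $k+1-m$, with $W^+(x',x'):=0$ and $W^+(x',y):=W(x,y)$ for $y\in\Omega$. For $j\in\{1,2,r\}$ we have $e_{j-1}(N(x))=\binom k{j-1}$, and hence
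\[
e_j(W^+)=b_j(m)+(k+1-m)\binom k{j-1}=\binom{k+1}j.
\]
By Lemma~\ref{lm:integer}, $W^+$ is multipartite. So is its restriction $W$, and Lemma~\ref{lm:multi} applies.
\end{proof}

\begin{claim}
If $u>0$ a.e., then $W$ is decomposable.
\end{claim}

\begin{proof}
Apply~\eqref{eq:second} to $f:=\sum_{i=1}^3a_i\mathbf 1_{I_n(x_i)}/\mu(I_n(x_i))$. The terms with $a_i^2$ on the left are non-negative by Claim~\ref{cl:edge}, so we may drop them. Letting $n\to\infty$ and using (T1), we see that a.e.\ triple $(x_1,x_2,x_3)$ satisfies
\[
\sum_{i<j}a_ia_jS(x_i,x_j)\le C\left(\sum_{i=1}^3a_iu(x_i)\right)^2\qquad\text{for all }a\in\R^3.
\]
Write the triple as $(x,y,z)$ and take $a=(\tau u(y),-\tau u(x),1)$. If $S(x,y)=0$, we get
\[
\tau\bigl(u(y)S(x,z)-u(x)S(y,z)\bigr)\le Cu(z)^2\qquad\text{for all }\tau\in\R.
\]
So, by Claim~\ref{cl:edge}, a.e.\ triple satisfies
\begin{equation}\label{eq:twins}
W(x,y)<1\quad\Longrightarrow\quad u(y)S(x,z)=u(x)S(y,z).
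\end{equation}

Put $A_z:=\{x:S(x,z)=0\}$. By Fubini's theorem, the following hold for a.e.\ $z$. First, $W=1$ a.e.\ between $A_z$ and its complement, by~\eqref{eq:twins} and the positivity of $u$. Second, $\mu(A_z)>0$, because $d(z)<m$ and $A_z$ contains a.e.\ $x$ with $W(x,z)<1$. Third, the complement of $A_z$ has positive measure, by~\eqref{eq:row} and $u(z)>0$. Any such $z$ exhibits $W$ as a join.
\end{proof}

This proves Lemma~\ref{lm:split}.

\subsection{Identifying the parts}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $W\in\cH_r$. If $W=1$ a.e., then $W$ is clearly extremal. If $e_r(W)=0$, then it is extremal by Theorem~\ref{th:density}, since $h_r\ge0$. In the remaining case $e_j(W[\Omega_k])=e_j(c,1-kc)$ for all $j$. By~\eqref{eq:join}, $W$ then has the same clique densities as the vector $(c,\dots,c,1-kc)$ with $k$ entries $c$, so it is extremal.

Conversely, let $W$ be $K_r$-extremal with edge density less than $1$ and $e_r(W)>0$. Normalise it, and write its mass as $m=k+\theta$ with $k=\lfloor m\rfloor$. Its model $v$ consists of $k$ ones, followed by $\theta$ if $\theta>0$. Let $\ell$ be the length of $v$. Since $e_r(v)=e_r(W)>0$, we have $\ell\ge r$ and $k\ge r-1$.

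Consider any expression of $W$ as a join of $W_1,\dots,W_s$, where $s\ge1$. Each $W_i$ has edge density less than $1$, since $d<m$ a.e.\ by Lemma~\ref{lm:split}. Let $v_i$ be the model of $W_i$, let $\ell_i$ be its length, and let $w$ be the concatenation of $v_1,\dots,v_s$. By~\eqref{eq:join}, $w$ has the same $e_1$ and $e_2$ as $W$, so its model is $v$. Theorem~\ref{th:density} and Lemma~\ref{lm:vector} give
\begin{equation}\label{eq:chain}
e_r(W)=\sum_{j_1+\dots+j_s=r}\prod_ie_{j_i}(W_i)\ \ge\sum_{j_1+\dots+j_s=r}\prod_ie_{j_i}(v_i)=e_r(w)\ge e_r(v)=e_r(W).
\end{equation}
Hence the two sums agree term by term, and $w$ is a permutation of $v$. In particular $s\le\sum_i\ell_i=\ell$. We may therefore choose the expression with $s$ as large as possible. Then no $W_i$ is decomposable.

Fix $i$ and put $j:=\max\{3,r-\ell+\ell_i\}$. Since $0\le r-j\le\ell-\ell_i$, there is a term of~\eqref{eq:chain} with $j_i=j$ and $j_a\le\ell_a$ for all $a\ne i$. In this term $e_{j_a}(W_a)\ge e_{j_a}(v_a)>0$ for $a\ne i$, so equality forces $e_j(W_i)=e_j(v_i)$. Thus $W_i$ is $K_j$-extremal. As it is not decomposable, Lemma~\ref{lm:split} gives $m(W_i)<j-1$. It follows that $j>\ell_i\ge r-\ell+\ell_i$, and so $j=3$. Therefore
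\[
m(W_i)<2\qquad\text{and}\qquad e_3(W_i)=e_3(v_i)=0.
\]

So each $v_i$ consists of one entry or of two unequal entries. Since $w$ is a permutation of $v$, each $v_i$ is $(1)$, $(\theta)$ or $(1,\theta)$, and at least $k-1$ of them equal $(1)$. Let $\Omega_1,\dots,\Omega_{k-1}$ be the underlying sets of $k-1$ such pieces. Each has mass $1$, and $W=0$ a.e.\ inside it. On the remaining set $\Omega_k$, the graphon is either a single piece with model $(1)$ or $(1,\theta)$, or the join of two edgeless pieces with models $(1)$ and $(\theta)$. In every case
\[
e_2(W[\Omega_k])=\theta\qquad\text{and}\qquad e_3(W[\Omega_k])=0.
\]
Finally, scale $\mu$ by $c:=1/m\in(\frac1{k+1},\frac1k]$. Since $c^2\theta=c(1-kc)$, the partition satisfies Definition~\ref{def:H}, and $W\in\cH_r$.
\end{proof}

\end{document}
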